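\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mf}{\mathfrak}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
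\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\numberwithin{equation}{section}

\begin{document}
\title[Crystal bases at all integral levels]
{Crystal bases for quantum ortho-symplectic superalgebras at all integral levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hook partition $\lambda$ and an integer $\ell$ determine an irreducible module over the quantum ortho-symplectic superalgebra of type $D$. Kwon constructed its crystal base in the integrable range $\ell\geq\lambda_1+\lambda_2$. We remove this hypothesis. After extending the Kashiwara operators at the one node where integrability fails, we prove that a crystal base exists for every $\lambda$ and every $\ell\in\Z$. Up to a trivial shift, no other integral highest weight admits one. The crystal is a disjoint union of crystals of tableaux, with multiplicities determined by the character. In infinite rank it does not depend on the choice of a crystal base.
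\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\mf d_{m|n})$ be the quantum superalgebra attached to $\mf{osp}_{2m|2n}$, where $m\geq 2$. An $(m|n)$-hook partition $\lambda$ and an integer $\ell$, the level, determine an irreducible highest weight module $L_q(\lambda,\ell)$. The corresponding modules over the Lie superalgebra belong to the parabolic BGG category of super duality \cite{CLW}. Kwon \cite[Theorem 5.7]{K16} proved that if $\ell>0$ and
\begin{equation}\label{range}
\ell\geq \lambda_1+\lambda_2,
\end{equation}
then $L_q(\lambda,\ell)$ has a unique crystal base, whose crystal is the set ${\bf T}_{m|n}(\lambda,\ell)$ of ortho-symplectic tableaux. Type $A$ had been treated in \cite{BKK}, and types $B$ and $C$ in \cite{K15}. Condition \eqref{range} says that the generator $f_0$ outside $U_q(\gl_{m|n})$ is locally nilpotent. It singles out a semisimple category.

Here we remove \eqref{range}. The module is then in general neither integrable nor semisimple over the copy of $U_q(\mf{sl}_2)$ at the node $0$, so the Kashiwara operators at this node have to be extended (Definition \ref{df:op}). The extension agrees with the operators of \cite{K16} on integrable modules. The other operators and the axioms of a crystal base are unchanged. Our main result (Theorem \ref{main}) says the following.
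\begin{itemize}
\item[(1)] $L_q(\lambda,\ell)$ has a crystal base for every hook partition $\lambda$ and every $\ell\in\Z$. Up to a trivial shift of weights, these are the only irreducible modules of integral highest weight which have one.
\item[(2)] The crystal is a disjoint union of crystals $\bC_{m|n}(\mu,\ell)$ of tableaux (Definition \ref{df:C}), with multiplicities determined by the character.
\item[(3)] If $n=\infty$ or $\ell\leq 0$, then every crystal base has this crystal.
\item[(4)] The crystal base is unique up to a scalar exactly when its crystal is connected.
\end{itemize}
The case $n=0$ is included. It covers all simple modules of integral highest weight in the parabolic category $\mathcal O$ of the Hermitian pair $(\mf{so}_{2m},\gl_m)$.

In \cite{K16} the integrable modules are direct summands of powers of a Fock space $\sF$ of level $1$. We add a Fock space $\sB$ of level $-2$, and find every $L_q(\lambda,\ell)$ as a subquotient of some $\sB^{\ot k}\ot\sF^{\ot p}$. Two results replace complete reducibility. The first is a tensor product theorem which allows infinite strings (Theorem \ref{tensor}). The second identifies the connected components of the resulting crystal (Theorem \ref{components}). It rests on the decomposition theorem for Demazure crystals of Lakshmibai--Littelmann--Magyar \cite{LLM} and Joseph \cite{Jo}.

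Some non-integrable modules were already known to have crystal bases. The closest work is that of Jang, Kwon and Uruno \cite{JKU1,JKU2} on parabolic Verma modules and the negative half. Their operators at the node $0$ come from the negative half and do not involve the level, and the irreducible quotients they treat are the integrable ones. Kwon and Okado \cite{KO} gave crystal bases with infinite strings for level one $q$-oscillator representations. For category $\mathcal O$ of $U_q(\mf{sl}_2)$, Chari, Jakeli\'c and Moura \cite{CJM} introduced the different notion of a branched crystal. We know of no earlier result for general $(\lambda,\ell)$.

Section 2 fixes notation and defines the operators. The crystals of tableaux are introduced in Section 3, and the crystal bases of Fock spaces are constructed in Section 4. Section 5 contains the main theorem. The proof of Theorem \ref{components} is postponed to Section 6.

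\section{Quantum superalgebra $U_q(\mf d_{m|n})$ and Kashiwara operators}

\subsection{Notations}
Let $m\geq 2$ and $n\in\Z_{\geq 0}\cup\{\infty\}$. We use the following notation.
\begin{itemize}
\item[$\cdot$] $\J_{m|n}=\{1<2<\cdots<m+n\}$, where $a$ is even if $a\leq m$ and odd otherwise.
\item[$\cdot$] $P=\Z\Lambda_0\oplus\bigoplus_{a\in\J_{m|n}}\Z\delta_a$. A weight $\gamma=\ell\Lambda_0+\sum_a\gamma_a\delta_a$ has \emph{level} $\ell$, \emph{degree} $\sum_a\gamma_a$ and parity $\sum_{a>m}\gamma_a$.
\item[$\cdot$] $I_{m|n}=\{0,1,\ldots,m+n-1\}$, $\alpha_0=-\delta_1-\delta_2$, and $\alpha_i=\delta_i-\delta_{i+1}$ for $i\neq0$.
\item[$\cdot$] $\langle h_0,\gamma\rangle=\ell-\gamma_1-\gamma_2$, $\langle h_m,\gamma\rangle=\gamma_m+\gamma_{m+1}$, and $\langle h_i,\gamma\rangle=\gamma_i-\gamma_{i+1}$ otherwise.
\item[$\cdot$] $[r]=(q^r-q^{-r})/(q-q^{-1})$, and $\A\subset\Q(q)$ is the local ring at $q=0$.
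\end{itemize}
Our nodes $0$ and $m$ are called $\ov m$ and $0$ in \cite{K16}.

\subsection{Highest weight modules}
Put $t_i=q^{-h_i}$ for $i\leq m$ and $t_i=q^{h_i}$ for $i>m$. The generators $e_i,f_i$ of $U_q(\mf d_{m|n})$ have weights $\pm\alpha_i$ and are odd only for $i=m$. They satisfy Serre relations and
\begin{equation}\label{rel}
[e_i,f_j]=\delta_{ij}[h_i],
\end{equation}
where the left side is a supercommutator. Tensor products are formed with the usual sign rule and
\[
\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i,\qquad \Delta(f_i)=f_i\ot 1+t_i\ot f_i .
\]

By a \emph{module} we mean a $P$-graded $\Q(q)$-space with finite-dimensional weight spaces and operators $e_i,f_i$ of weights $\pm\alpha_i$ satisfying \eqref{rel}. We do not impose the Serre relations. This is harmless, because the irreducible module $L_q(\Lambda)$ of highest weight $\Lambda\in P$ is the same with or without them.

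A partition $\lambda$ is a \emph{hook partition} if $\lambda_{m+1}\leq n$. For such $\lambda$ and $\ell\in\Z$, put
\[
\Lambda(\lambda,\ell)=\ell\Lambda_0+\sum_{a\leq m}\lambda_a\delta_a+\sum_{j\geq1}\max\{\lambda'_j-m,0\}\,\delta_{m+j},
\]
where $\lambda'$ is the conjugate partition, and let $L_q(\lambda,\ell)=L_q(\Lambda(\lambda,\ell))$. Let $\chi=2\Lambda_0+\sum_{a\leq m}\delta_a-\sum_{a>m}\delta_a$ if $n<\infty$, and $\chi=0$ if $n=\infty$. All $h_i$ vanish on $\chi$, so $L_q(\Lambda+\chi)$ is $L_q(\Lambda)$ with shifted weights.

\subsection{Kashiwara operators}\label{sec:op}
Let $M$ be a module on which $e_0$, and $e_i,f_i$ for $i\neq 0,m$, are locally nilpotent. For $i\neq 0$ we keep the operators of \cite{BKK,K16}. Thus
\[
\te_m=e_m,\qquad \tf_m=q^{-1}f_mq^{h_m}.
\]
For $i\neq0,m$, write $u\in M_\gamma$ as $\sum_{k\geq 0,-r} f_i^{(k)}u_k$, where $e_iu_k=0$ and $r=\langle h_i,\gamma\rangle$. Then
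\begin{equation}\label{old}
\te_iu=c^{-r-1}\sum_k f_i^{(k-1)}u_k,\qquad \tf_iu=c^{\,r-1}\sum_k f_i^{(k+1)}u_k,
\end{equation}
with $c=q$ for $i<m$ and $c=1$ for $i>m$. In \cite{K16}, formula \eqref{old} is also used for $i=0$.

To treat $i=0$ in general, put $\kappa=(q-q^{-1})^2$. The Casimir operator
\begin{equation}\label{casimir}
\Omega=\kappa f_0e_0+q^{h_0+1}+q^{-h_0-1}=\kappa e_0f_0+q^{h_0-1}+q^{1-h_0}
\end{equation}
commutes with $e_0$ and $f_0$. For $r\in\Z$ and $s\in\Z_{\geq0}$, let $M(r,s)$ be the subspace where $h_0=r$ and $\Omega$ has the generalized eigenvalue $q^s+q^{-s}$. Since $e_0$ is locally nilpotent, $M$ is the direct sum of the $M(r,s)$ with $s-1-r\in2\Z_{\geq 0}$. For such a pair put
\[
\varphi=\varphi(r,s)=\tfrac12(s-1+r).
\]
By \eqref{casimir}, $f_0:M(r,s)\to M(r-2,s)$ is bijective if $\varphi\neq0$.

\begin{df}\label{df:op}
On $M(r,s)$ we put
\[
\tf_0=\begin{cases}
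q^{r-1}[s-\varphi]^{-1}f_0, & \text{if $\varphi>0$},\\
0, & \text{if $\varphi=0$},\\
q^{-1}f_0, & \text{if $\varphi<0$}.
\end{cases}
\]
If $\varphi\neq0$, then $\te_0:M(r-2,s)\to M(r,s)$ is the inverse of $\tf_0$. On the remaining spaces $M(\pm s-1,s)$ we put $\te_0=0$.
\end{df}

If $f_0$ is locally nilpotent, then only $\varphi\geq 0$ occurs, and we recover \eqref{old}. Example \ref{ex:disc} shows that \eqref{old} cannot be kept for $\varphi<0$. All $\te_i,\tf_i$ commute with homomorphisms of modules. In particular, they preserve submodules.

\subsection{Crystal base}
As in \cite{BKK,K16}, a \emph{crystal base} of $M$ is a pair $(L,B)$ with the following properties. First, $L$ is a $P$-graded $\A$-lattice of $M$ stable under all $\te_i,\tf_i$. Second, $B=B^\bullet\cup(-B^\bullet)$ for a basis $B^\bullet$ of $\ov L=L/qL$ consisting of weight vectors. Third, $\te_i$ and $\tf_i$ map $B$ to $B\cup\{0\}$, and $\tf_ib=b'$ is equivalent to $b=\te_ib'$ for $b,b'\in B$. The \emph{crystal} is the weighted colored graph $B/\{\pm1\}$, with the usual functions $\varepsilon_i,\varphi_i$.

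For modules whose weights satisfy $\gamma_a\geq 0$ for all $a$, and for $i\neq0$, these axioms pass to tensor products \cite[Proposition 2.8]{BKK}. The operator $\tf_i$ acts on the second factor of $b_1\ot b_2$ if
\begin{equation}\label{rule}
\begin{cases}
\varphi_i(b_2)>\varepsilon_i(b_1), & \text{for $i<m$},\\
\langle h_m,\wt(b_2)\rangle>0, & \text{for $i=m$},\\
\varphi_i(b_1)\leq\varepsilon_i(b_2), & \text{for $i>m$},
\end{cases}
\end{equation}
and on the first factor otherwise. A sign appears only when $\tf_m$ passes an odd $b_1$. For integrable modules the same holds for $i=0$.

\section{Ortho-symplectic tableaux of arbitrary level}

In this section the alphabet is $\J_{m|\infty}$ unless stated otherwise.

\subsection{Semistandard tableaux}\label{sec:tab}
Let $SST(\mu)$ be the set of semistandard tableaux of shape $\mu$. Even letters increase strictly down columns, and odd letters increase strictly along rows. We read a tableau by columns from left to right, each from bottom to top, and we read a tensor product by concatenation. Rule \eqref{rule} then defines the $i$-arrows, $i\neq0$, on words and tableaux. A component for these arrows is called a \emph{$\gl$-component}.

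Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux obtained by column inserting the letters of a word $w$ from right to left. We recall the following facts \cite{BR,BKK,KK}.
\begin{itemize}
\item[$\cdot$] The $\gl$-components of the set of words are the fibers of $Q$, and $P$ maps each of them isomorphically onto some $SST(\mu)$. We call $\mu$ its \emph{shape}.
\item[$\cdot$] Over $\J_{m|n}$, $SST(\mu)$ is nonempty exactly for hook partitions. It is then connected, and its highest weight $\Lambda(\mu,0)$ occurs once.
\item[$\cdot$] $P$ is invariant under Knuth relations, and $P(ww')$ depends only on $P(w)$ and $P(w')$. Tensor products decompose by the Littlewood--Richardson rule.
\end{itemize}

For $T\in SST(\mu)$, let $T^+\in SST(\mu+(1,1))$ be obtained by shifting the first two rows one step to the right and putting $1$ and $2$ in the vacated boxes. Column insertion of $1$ and then $2$ does exactly this, so
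\begin{equation}\label{plus}
P(2\,1\,w)=P(w)^+ .
\end{equation}

\subsection{Crystals with infinite strings}
Let $\bF=\bigsqcup_{r\geq0}SST((1^r))$, placed at level $1$. The operator $\tf_0$ puts $1,2$ on top of a column containing neither letter, and kills the other columns. We give $\bF^{\ot p}$ the arrows \eqref{rule} for all $i$.

For a partition $\nu$ and $\ell<0$, let
\[
\bR(\nu,\ell)=\bigsqcup_{j\geq0}SST(\nu+(j,j)),\qquad \tf_0T=T^+,
\]
placed at level $\ell$.

Call a vertex \emph{finite} or \emph{infinite} according to the length of its $0$-string. Let $\bX$ be a crystal whose infinite vertices have $h_0<0$. We define $\bX\ot\bF^{\ot p}$ by \eqref{rule}, except when $i=0$ and $x\in\bX$ is infinite. In that case we put $d=\varphi_0(y)+\langle h_0,\wt(x)\rangle$ and
\begin{equation}\label{newrule}
\tf_0(x\ot y)=\begin{cases}
x\ot\tf_0y, & \text{if $d>0$},\\
0, & \text{if $d=0$},\\
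\tf_0x\ot y, & \text{if $d<0$}.
\end{cases}
\end{equation}
Such a vertex $x\ot y$ is finite if and only if $d\geq0$, and then $\varepsilon_0(x\ot y)=\varepsilon_0(y)$.

This product is associative: $(\bX\ot\bF^{\ot p})\ot\bF=\bX\ot\bF^{\ot(p+1)}$. To see this for infinite $x$, let $c\in\bF$ and $d'=d+\varphi_0(c)-\varepsilon_0(y)$. With either bracketing, $\tf_0$ acts in $x\ot y\ot c$ on $x$ if $\max\{d,d'\}<0$, and gives $0$ if this maximum is $0$. If the maximum is positive, it acts on $c$ when $d'>d$ and on $y$ when $d'\leq d$.

\subsection{The crystals $\bC(\mu,\ell)$}

\begin{df}\label{df:C}
Let $\mu$ be a partition. For $\ell<0$, put $\bC(\mu,\ell)=\bR(\mu,\ell)$. For $\ell\geq0$, let $\bC(\mu,\ell)$ be the connected component of
\[
\bR(\mu,-1)\ot\bF^{\ot(\ell+1)}
\]
containing $SST(\mu)\ot\emptyset\ot\cdots\ot\emptyset$. Let $\bC_{m|n}(\mu,\ell)$ consist of the vertices of $\bC(\mu,\ell)$ with letters in $\J_{m|n}$, together with the arrows colored by $I_{m|n}$.
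\end{df}

For $\ell\geq0$, a vertex is thus a pair consisting of a tableau of shape $\mu+(j,j)$ and an element of the component of $\emptyset^{\ot(\ell+1)}$, which is Kwon's ${\bf T}_{m|\infty}(\emptyset,\ell+1)$. The set $\bC_{m|n}(\mu,\ell)$ is empty unless $\mu$ is a hook partition. In that case its part of lowest degree is $SST(\mu)$. Hence the characters of these sets are linearly independent, even when infinite sums are allowed.

\begin{ex}\label{ex:zero}
If $\ell=0$, then $d\leq0$ for each $T\ot\emptyset$. So $\bC(\emptyset,0)$ is a point, and $\bC(\mu,0)=\bigsqcup_jSST(\mu+(j,j))\ot\emptyset$ for $\mu\neq\emptyset$. It follows that $\bC_{m|n}(\mu,\ell)$ is connected for every hook partition $\mu$ and every $\ell\leq0$.
\end{ex}

Let $\bG$ be a disjoint union of sets $SST(\rho)$, placed at one level $\leq0$. We extend the $0$-arrows of $\bR(\nu,\ell')$ to $\bR(\nu,\ell')\ot\bG$ by $\tf_0(T\ot g)=T^+\ot g$. The next theorem is proved in Section \ref{sec:proof}.

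\begin{thm}\label{components}
Each connected component of $(\bR(\nu,\ell')\ot\bG)\ot\bF^{\ot p}$ contains exactly one $\gl$-component of minimal degree. If this has shape $\mu$ and level $\ell$, then the connected component is isomorphic to $\bC(\mu,\ell)$.
\end{thm}

\section{Crystal bases of Fock spaces}

In this section $n=\infty$.

\subsection{Two Fock spaces}
Let $\sF$ and $\sS$ have bases $v_\ba$, indexed by $\ba=\sum_ca_c\delta_c$ with $a_c\in\Z_{\geq0}$. We require $a_c\leq1$ for even $c$ in $\sF$, and for odd $c$ in $\sS$. Other symbols $v_\ba$ are zero. Define
\begin{alignat*}{3}
\psi_cv_\ba&=v_{\ba+\delta_c},&\qquad \psi^*_cv_\ba&=[a_c]v_{\ba-\delta_c}&\qquad&(c\text{ even}),\\
\psi_cv_\ba&=[a_c+1]v_{\ba+\delta_c},& \psi^*_cv_\ba&=v_{\ba-\delta_c}&&(c\text{ odd}).
\end{alignat*}
Operators with different indices commute. For $i\neq0$, put $e_i=\psi_i\psi^*_{i+1}$ and $f_i=\psi_{i+1}\psi^*_i$. These satisfy \eqref{rel}, by $[a][b+1]-[a+1][b]=[a-b]$ and a direct check for $i=m$. Formula \eqref{old} and the definition of $\te_m,\tf_m$ show that the vectors $\pm v_\ba$ form a crystal base for the colors $i\neq0$. Its vertices are the columns for $\sF$ and the rows for $\sS$.

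We place $\sF$ at level $1$ and put $e_0=\psi_1^*\psi_2^*$ and $f_0=\psi_1\psi_2$. Since $\psi_c^2=\psi_c^{*2}=0$ on $\sF$ for $c=1,2$, this is a module. It is a form of the Fock space of \cite{K16} (cf.~\cite{Ha}), and its crystal is $\bF$.

Next let $\sB=\sS\ot\sS$, placed at level $-2$, with $e_i,f_i$ $(i\neq0)$ acting through $\Delta$. It is a $q$-oscillator representation of the kind studied in \cite{KLO}. Writing its basis as $v_\ba\ot v_\bb$, put
\begin{alignat*}{3}
e'&=-q^{-1}\psi_2^*\ot\psi_1^*,&\qquad f'&=q\,\psi_2\ot\psi_1,&\qquad h'&=-(a_2+b_1+1),\\
e''&=q^{-1}\psi_1^*\ot\psi_2^*,& f''&=-q\,\psi_1\ot\psi_2,& h''&=-(a_1+b_2+1),
\end{alignat*}
and
\begin{equation}\label{boson}
e_0=e'q^{h''}+e'',\qquad f_0=f'+q^{-h'}f''.
\end{equation}

\begin{lem}
$\sB$ is a module.
\end{lem}
\pf The identity $[a+1][b+1]-[a][b]=[a+b+1]$ gives $[e',f']=[h']$ and $[e'',f'']=[h'']$. The two triples commute, and \eqref{boson} is their coproduct. Hence $[e_0,f_0]=[h'+h'']=[h_0]$.

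For $i\geq2$, each summand of $e_i$ commutes with each summand of $f_0$, and likewise for $f_i$ and $e_0$. For $i=1$, two of the four pairs of summands commute in each case. The other two contribute to a single basis vector. The coefficient of $v_{\ba+\delta_1}\ot v_{\bb+\delta_1}$ in $[e_1,f_0](v_\ba\ot v_\bb)$ is
\[
q^{b_1-b_2+1}\big(q[a_2+1]-[a_2]\big)-q^{a_2+b_1+2}\big([b_2+1]-q[b_2]\big).
\]
The coefficient of $v_{\ba-\delta_1}\ot v_{\bb-\delta_1}$ in $[e_0,f_1](v_\ba\ot v_\bb)$ is
\[
q^{-a_1-1}[a_1][b_1]\Big(q^{a_2}\big([b_2+1]-q[b_2]\big)-q^{-b_2}\big([a_2+1]-q^{-1}[a_2]\big)\Big).
\]
Both vanish, because $[r+1]-q^{\pm1}[r]=q^{\mp r}$. \qed

\subsection{Tame crystal bases}
For a module $M$ as in Section \ref{sec:op}, put $\phi=\max\{\varphi(r,s),0\}$ and
\begin{align*}
F&=q^{\phi-1}f_0:M(r,s)\to M(r-2,s),\\
E&=q^{\phi-r}e_0:M(r-2,s)\to M(r,s),
\end{align*}
with $E=0$ on $M(s-1,s)$. If $\varphi\neq0$, then $\tf_0\in(1+q\A)F$ on $M(r,s)$.

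We call a crystal base $(L,B)$ \emph{tame} if $L$ is stable under $E$ and $F$, $L=\bigoplus L(r,s)$, and $B=\bigsqcup B(r,s)$. Here $L(r,s)=L\cap M(r,s)$ and $B(r,s)=B\cap\ov{L(r,s)}$. This condition controls $e_0$ and $f_0$ at $\varphi=0$, where the Kashiwara operators do not see them.

In a tensor product of Fock spaces, the \emph{monomial base} consists of the $\A$-span of the tensor products of the $v_\ba$, and of their classes taken with both signs.

\begin{prop}\label{negative}
For $k\geq1$, the monomial base of $\sB^{\ot k}$ is a tame crystal base, and $\tf_0$ acts on the first factor as $\psi_2\ot\psi_1$. The crystal of $\sB$ is isomorphic to $\bigsqcup_{r,r'\geq0}\bR((r+r'),-2)$.
\end{prop}
\pf Only $i=0$ needs proof. All weights have $h_0<0$, so only $\varphi<0$ occurs. Thus $F=q^{-1}f_0=\tf_0$, $E=q^{-h_0}e_0$ and $\te_0=(EF)^{-1}E$. The coproduct gives
\begin{equation}\label{coprod}
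\Delta(X)=X\ot1+q^{-h_0}\ot X\qquad\text{for } X=q^{-1}f_0,\ q^{-h_0}e_0 .
\end{equation}
For the node $0$, $\sB^{\ot k}$ is a direct sum of tensor products of $2k$ factors, one for each primed or doubly primed triple. On each factor $h_0<0$, and $E$ and $F$ preserve the lattice. For instance, $q^{-1}f'=\psi_2\ot\psi_1$, while $q^{-h'}e'$ has the matrix coefficient $-q^{a_2+b_1-2}[a_2][b_1]$. By \eqref{coprod}, $E$ and $F$ preserve $L$, and modulo $q$ they act through the first triple alone. So $F\equiv\psi_2\ot\psi_1$, and $-E$ is congruent to its partial inverse. This proves the axioms. The operators $\tf_0^j\te_0^j-\tf_0^{j+1}\te_0^{j+1}$ project onto the $M(r,s)$ with $r=-s-1-2j$, so the base is tame.

Let $R\ot R'$ be a pair of rows, where $R=1^ax_1\cdots x_t$ with all $x_j\geq2$. The word of $\tf_0(R\ot R')$ is $1^a\,2\,x_1\cdots x_t\,1\,R'$. It is Knuth equivalent to $1^a\,2\,1\,x_1\cdots x_tR'$, and hence to $2\,1\,RR'$. By \eqref{plus}, $\tf_0$ changes the insertion tableau $T$ to $T^+$. Now $SST((r))\ot SST((r'))$ is the union of the $SST((r+r'-j,j))$, $0\leq j\leq\min\{r,r'\}$, each occurring once. The operator $\tf_0$ sends the label $(r,r',j)$ to $(r+1,r'+1,j+1)$. This gives the last assertion. \qed

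\subsection{Tensor product theorem}

\begin{thm}\label{tensor}
For $k\geq1$ and $p\geq0$, the monomial base of $\sB^{\ot k}\ot\sF^{\ot p}$ is a tame crystal base. The operator $\tf_0$ acts on it by \eqref{newrule}, without signs.
\end{thm}
\pf By Proposition \ref{negative} and associativity, it suffices to pass from a tame crystal base $(L,B)$ of $M$ to one of $M\ot\sF$, and to consider only the node $0$. For this node, $\sF$ splits along its basis into trivial modules and two-dimensional modules $V$ with basis $v_+$, $v_-=f_0v_+$. The trivial summands need no argument. So let $N=M\ot V$, with lattice $L_N$. We may assume that $M=\bigoplus_rM(r,s)$ for a single $s$. We have
\begin{equation}\label{action}
\begin{aligned}
f_0(x\ot v_+)&=f_0x\ot v_++q^{-h_0}x\ot v_-,& f_0(y\ot v_-)&=f_0y\ot v_-,\\
e_0(y\ot v_-)&=q^{-1}e_0y\ot v_-+y\ot v_+,& e_0(x\ot v_+)&=q\,e_0x\ot v_+ .
\end{aligned}
\end{equation}
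If $e_0$ kills $x\ot v_++y\ot v_-$, then it kills $y$, and it kills $x$ when $y=0$. Hence $N(r,s')\neq0$ implies $s'=|s\pm1|$.

We show that the monomial base splits according to the $N(r,s')$, that $E$ and $F$ preserve $L_N$, and that $F$ induces the bijections prescribed by \eqref{rule} and \eqref{newrule} whenever $\varphi\neq0$. By Nakayama's lemma this suffices.

\emph{Step 1. The case $s=0$.} Only $s'=1$ occurs, and $\phi=0$ on both $M$ and $N$. We apply \eqref{coprod} to $x\ot v_\pm$. The second term has the coefficient $q^{-\langle h_0,\wt(x)\rangle-1}$ or $0$, and $\langle h_0,\wt(x)\rangle\leq-1$. So $E$ and $F$ preserve $L_N$, and $F\equiv F\ot1$ on $N(r,1)$ for $r\leq-2$. The remaining space $N(0,1)=M(-1,0)\ot v_+$ has $\varphi=0$. These are the cases $d<0$ and $d=0$ of \eqref{newrule}.

From now on $s\geq1$.

\emph{Step 2. The operator $q^s\Omega$ preserves $L$.} If $\varphi\geq0$, then a power of $\te_0$ embeds $M(r,s)$ in $\ker e_0$, so $\Omega=q^s+q^{-s}$ there. On $M(-s-1,s)$ we have $\Omega=\kappa q^{2-s}FE+q^s+q^{-s}$, and $q^2\kappa\in\A$. The remaining $L(r,s)$ are images of $L(-s-1,s)$ under powers of $\tf_0$, which commutes with $\Omega$. Note that $q^s\Omega$ is unipotent on each weight space of $\ov L$.

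\emph{Step 3. Splitting the lattice.} The part of $N$ with $h_0=s$ is $M(s-1,s)\ot v_+=N(s,s+1)$. For $r\leq s-2$, the part with $h_0=r$ is
\[
M(r-1,s)\ot v_+\ \oplus\ M(r+1,s)\ot v_- .
\]
By \eqref{casimir} and \eqref{action}, the Casimir operator of $N$ acts on it by
\[
\Omega_N=\begin{pmatrix} q\Omega+z & \kappa f_0\\ \kappa q^{-r}e_0 & q^{-1}\Omega-z\end{pmatrix},
\qquad z=q^{-r-1}(1-q^2).
\]
The off-diagonal entries of $q^{s+1}\Omega_N$ are $q^2\kappa\,q^{s-\phi}F$ and $q^2\kappa\,q^{s-\phi}E$, where $\phi=\max\{(s+r)/2,0\}<s$. By Step 2,
\[
q^{s+1}\Omega_N\equiv\begin{pmatrix}0&0\\0&q^s\Omega\end{pmatrix}\pmod q .
\]
The two possible eigenvalues of $q^{s+1}\Omega_N$ are congruent to $1$ and $0$. Hence, on each weight space, the projections $\pi_\pm$ onto $N(r,s\pm1)$ are polynomials in $q^{s+1}\Omega_N$ over $\A$. Modulo $q$, $\pi_+$ is the projection onto $\ov L\ot v_-$, and $\pi_-$ is the projection onto $\ov L\ot v_+$. So the lattice and the base split as required.

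\emph{Step 4. The operators.} Let $r\leq s-2$. By Step 3, the maps
\begin{align*}
L(r\pm1,s)&\longrightarrow L_N(r,s\pm1), & x&\longmapsto\pi_\pm(x\ot v_\mp),\\
L_N(r,s\pm1)&\longrightarrow L(r\pm1,s), & u&\longmapsto\text{the coefficient of $v_\mp$ in $u$},
\end{align*}
are isomorphisms. Call them $\iota_\pm$ and $\rho_\pm$. We have $\varphi(r,s\pm1)=\varphi(r\pm1,s)$. By \eqref{action}, $\iota_+$ and $\rho_-$ commute with $F$, while $\iota_-$ and $\rho_+$ commute with $E$. So $E$ and $F$ preserve $L_N$ between weights $\leq s-2$, and there $\tf_0(b\ot v_\pm)=\tf_0b\ot v_\pm$.

It remains to consider $N(s,s+1)$ and $N(s-2,s+1)$. For $x\in L(s-1,s)$,
\[
F(x\ot v_+)=q\,Fx\ot v_++x\ot v_-\equiv x\ot v_- .
\]
Thus $F$ is an isomorphism between the lattices of these two spaces. So is $E$, because $EF=q^{s-1}[s]$ is a unit.

We have shown that $\tf_0$ acts on the second factor exactly on the vertices $b\ot v_+$ with $b$ finite and $\varepsilon_0(b)=0$. This is \eqref{rule} for finite $b$. For infinite $b$ we have $d\leq 1-(s+1)<0$, so it is \eqref{newrule}. \qed

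\section{Crystal base of an irreducible highest weight module}

\subsection{Subquotients of Fock spaces}
In this subsection $n=\infty$. Let $\sM=\sB^{\ot k}\ot\sF^{\ot p}$ with $k\geq1$, of level $\ell=p-2k$, and let $(L,B)$ be its monomial base. By Proposition \ref{negative} and Theorems \ref{tensor} and \ref{components}, every connected component $C$ of its crystal is isomorphic to some $\bC(\mu,\ell)$.

Let $\K$ be the free $\Q$-algebra on the symbols $\te_i,\tf_i$. The reduction of a crystal lattice is a $P$-graded $\K$-module, and we consider only graded submodules. Given a crystal base, it carries the positive definite form for which $B^\bullet$ is orthonormal. The operators $\te_i$ and $\tf_i$ are adjoint for this form, so the $\K$-module is semisimple.

\begin{lem}\label{simple}
The span $\Q C$ of a component $C$ is a simple $\K$-module. Isomorphic components span isomorphic $\K$-modules.
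\end{lem}
\pf The first assertion is as in \cite[Lemma 2.7]{BKK}. The weight $\Lambda(\mu,\ell)$ occurs once in $C$. Its vector generates $\Q C$, and it lies either in a given submodule or in its orthogonal complement.

For the second assertion we have to control signs. Let $b$ be a monomial with word $w$ and weight $\gamma$. Count the pairs of odd letters which stand in strictly decreasing order in $w$. For each factor $\sF$, add $\binom c2$, where $c$ is the number of odd letters in that factor. Let $\sigma(b)$ be $-1$ raised to the total. We claim that $\tf_ib=\pm b'$ implies $\tf_i(\sigma(b)b)=\theta\,\sigma(b')b'$, where
\[
\theta=1\quad(i<m),\qquad \theta=(-1)^{\gamma_{m+1}}\quad(i=m),\qquad \theta=(-1)^{\gamma_i-1+\varepsilon_i(b)}\quad(i>m).
\]
Since $\theta$ is determined by the weighted graph, the claim implies the lemma.

The case $i<m$ is clear. The operator $\tf_m$ changes the last letter of $w$ lying in $\{m,m+1\}$. Let $t$ be the number of odd letters to its left. The sign of $\tf_m$ and the change in the binomial terms together give $(-1)^t$, and the number of new pairs is $t-\gamma_{m+1}$. For $i>m$, suppose that $t$ letters $i$ precede the changed letter. By \eqref{rule}, exactly $t+\varepsilon_i(b)$ letters $i+1$ precede it. So $t+\varepsilon_i(b)$ pairs are lost and $\gamma_i-1-t$ are gained. \qed

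\begin{prop}\label{subquotient}
Every subquotient of $\sM$ has a crystal base whose reduction, with its signed basis, is isomorphic to a direct sum of modules $\Q C$. Every $L_q(\lambda,\ell)$ is a subquotient of some $\sM$.
\end{prop}
\pf Let $Y\subset Y'\subset\sM$ be submodules. Then $(L\cap Y')/(L\cap Y)$ is a lattice of $Y'/Y$ stable under all $\te_i,\tf_i$. Its reduction is a subquotient of $\ov L=\bigoplus_C\Q C$. By Lemma \ref{simple}, it is isomorphic to the sum of some of the $\Q C$. Transporting their signed bases gives a crystal base.

Given $(\lambda,\ell)$, choose $k\geq1$ with $p=\ell+2k\geq|\lambda|$. Consider the monomials with one letter in each of the last $|\lambda|$ factors and no other letters. They are killed by $e_0$, and they span the $|\lambda|$-th tensor power of the natural $U_q(\gl_{m|\infty})$-module. This power contains a highest weight vector corresponding to $\lambda$ \cite[Theorem 5.1]{BKK}. In $\sM$ the vector has weight $\Lambda(\lambda,\ell)$ and is killed by all $e_i$. The submodule it generates has $L_q(\lambda,\ell)$ as a quotient. \qed

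\subsection{Main result}

\begin{thm}\label{main}
Let $m\geq2$ and $0\leq n\leq\infty$.
\begin{itemize}
\item[(1)] Let $\Lambda\in P$, and suppose that the $f_i$ $(i\neq0,m)$ are locally nilpotent on $L_q(\Lambda)$, so that the Kashiwara operators are defined. Then $L_q(\Lambda)$ has a crystal base if and only if $\Lambda\in\Lambda(\lambda,\ell)+\Z\chi$ for some hook partition $\lambda$ and some $\ell\in\Z$.
\end{itemize}
Now let $\lambda$ be any hook partition and $\ell$ any integer.
\begin{itemize}
\item[(2)] There are unique integers $c_\mu$, indexed by hook partitions, such that
\[
\ch L_q(\lambda,\ell)=\sum_\mu c_\mu\,\ch\bC_{m|n}(\mu,\ell).
\]
They are non-negative, and $L_q(\lambda,\ell)$ has a crystal base $(L,B)$ with crystal
\begin{equation}\label{crystal}
\bigsqcup_\mu\bC_{m|n}(\mu,\ell)^{\sqcup c_\mu}.
\end{equation}
\item[(3)] For every crystal base $(L',B')$ of $L_q(\lambda,\ell)$, the $\K$-modules $\ov{L'}$ and $\ov L$ are isomorphic. If every $\bC_{m|n}(\mu,\ell)$ with $c_\mu\neq0$ is connected, then $B'/\{\pm1\}$ is isomorphic to \eqref{crystal}. This applies when $n=\infty$ or $\ell\leq0$.
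\item[(4)] The crystal base is unique up to scalar multiplication if and only if \eqref{crystal} is connected.
\end{itemize}
\end{thm}
\pf (2) For $n=\infty$ this follows from Proposition \ref{subquotient} and the linear independence of the characters.

Let $n<\infty$, and let $M$ be the module $L_q(\lambda,\ell)$ of infinite rank. Let $M_n$ be the sum of its weight spaces with $\gamma_a=0$ for all $a>m+n$. All weights of $M$ have $\gamma_a\geq0$, and no $f_i$ decreases $\sum_{a>m+n}\gamma_a$. Hence $M_n$ is generated from the highest weight vector by the $f_i$ with $i\in I_{m|n}$. The $e_i$ with $i\notin I_{m|n}$ kill $M_n$, so a singular vector of $M_n$ is singular in $M$. Thus $M_n$ is the irreducible module $L_q(\lambda,\ell)$ for $\mf d_{m|n}$. The crystal base of $M$ restricts to one of $M_n$, with crystal \eqref{crystal}.

(3) Let $\K_0\subset\K$ be spanned by the words of weight zero. The weight spaces $\ov L_\gamma$ and $\ov{L'}_\gamma$ are semisimple $\K_0$-modules. The trace of a word on either of them is the value at $q=0$ of its trace on $L_q(\lambda,\ell)_\gamma$. So they are isomorphic. A simple $\K$-module $S$ with $S_\gamma\neq0$ is determined by the simple $\K_0$-module $S_\gamma$, since it is the unique simple graded quotient of $\K\ot_{\K_0}S_\gamma$. Hence $\ov{L'}\cong\ov L$.

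By Lemma \ref{simple} and the construction in (2), $\ov L\cong\bigoplus_\mu S(\mu)^{\oplus c_\mu}$, where $S(\mu)$ has a signed basis with crystal $\bC_{m|n}(\mu,\ell)$. Assume that these crystals are connected. Then each $S(\mu)$ is simple, as in Lemma \ref{simple}. The span of a component $C'$ of $B'/\{\pm1\}$ is therefore a sum of modules $S(\mu)$. Among the $\mu$ occurring in it with $|\mu|$ minimal, choose one with $\Lambda(\mu,\ell)$ maximal. This weight occurs once in $S(\mu)$, and does not occur in the summands of other types. So a basis vector of $C'$ of this weight generates a copy of $S(\mu)$, and the isomorphism can be chosen to send it to a basis vector. Applying words in $\te_i,\tf_i$, we get $C'\cong\bC_{m|n}(\mu,\ell)$. The multiplicities are fixed by the character. The last assertion follows from Definition \ref{df:C} and Example \ref{ex:zero}.

(4) If \eqref{crystal} is disconnected, then multiplying the basis vectors of one component by $2$ gives a crystal base which is not a multiple of $(L,B)$. If it is connected, then $\ov L$ is simple. By (3) so is $\ov{L'}$, and hence $B'$ is connected. After rescaling, one highest weight vector $v$ represents an element of both $B$ and $B'$. By Nakayama's lemma, both lattices are spanned by the vectors $wv$, where $w$ is a word in $\te_i,\tf_i$. Both bases consist of the nonzero classes $\pm wv$.

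(1) Sufficiency follows from (2). Conversely, suppose that $L_q(\Lambda)$ has a crystal base, and let $x_a$ be the coefficient of $\delta_a$ in $\Lambda$. Local nilpotence gives $x_1\geq\cdots\geq x_m$ and $x_{m+1}\geq x_{m+2}\geq\cdots$. If $n=0$, a shift by a multiple of $\chi$ makes $x_m=0$, and we are done. Otherwise, after such a shift, there is $k<n$ such that $x_{m+j}>0$ for $j\leq k$ and $x_{m+j}=0$ for $j>k$. We must show that $x_m\geq k$.

On a weight space with $h_m=r$ we have $\te_m\tf_m+\tf_m\te_m=q^{r-1}[r]$, which is not in $\A$ if $r<0$. The set of weights is invariant under permutations of the odd letters. Hence every weight $\gamma$ satisfies
\begin{equation}\label{positive}
\gamma_m+\gamma_b\geq0\qquad(b>m).
\end{equation}
In particular $x_m\geq0$. Suppose that $x_m<k$. We claim that
\[
\gamma^{(j)}=\Lambda-j\delta_m+\delta_{m+1}+\cdots+\delta_{m+j}
\]
is a weight for $0\leq j\leq x_m+1$. Assume this for some $j\leq x_m$. Exchanging the letters $m+1$ and $m+j+1$ gives a weight with $h_m>0$, on whose weight space $e_m$ or $f_m$ is nonzero. So one of $\gamma^{(j)}\pm(\delta_m-\delta_{m+j+1})$ is a weight. The sign $+$ is impossible, since $\alpha_{m+j}$ would have coefficient $-1$ in $\Lambda$ minus this weight. This proves the claim. But $\gamma^{(x_m+1)}$ violates \eqref{positive} for $b=m+k+1$. \qed

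\medskip
In the range of \cite{K16}, the crystal is ${\bf T}_{m|n}(\lambda,\ell)$, which is connected. Thus $c_\mu=\delta_{\lambda\mu}$ and $\bC_{m|n}(\lambda,\ell)\cong{\bf T}_{m|n}(\lambda,\ell)$ there. At negative levels the multiplicities take the following form.

\begin{cor}
Let $\ell<0$, and let $k_\mu$ be the coefficient of the hook Schur function $s_\mu$ in $\ch L_q(\lambda,\ell)$. Then $c_\mu=k_\mu-k_{\mu-(1,1)}$, where the second term is $0$ if $\mu_2=\mu_3$.
\end{cor}

\begin{ex}\label{ex:disc}
Let $m\geq3$, $\lambda=(1,1)$ and $\ell<0$. Let $v$ be a highest weight vector, and put $a=\ell-2$. Then
\begin{alignat*}{2}
e_0f_2f_0v&=[a]f_2v,&\qquad e_0f_0f_2v&=[a+1]f_2v,\\
e_2f_2f_0v&=[2]f_0v,& e_2f_0f_2v&=f_0v .
\end{alignat*}
Since $[a]-[2][a+1]=-[a+2]\neq0$, the vectors $f_2f_0v$ and $f_0f_2v$ are independent. The crystal $\bC_{m|n}(\lambda,\ell)$ has only one vertex of their weight. So \eqref{crystal} is disconnected, and uniqueness up to a scalar does fail for some $(\lambda,\ell)$ outside \eqref{range}.

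For the node $0$, this module is a direct sum of irreducible Verma modules, so \eqref{old}, summed over all $k\geq 0$, also makes sense for $i=0$. With those operators one finds $\te_2\te_0\tf_2\tf_0v=\frac{[a]}{[a+1]}v$. The coefficient has a pole at $q=0$, so no lattice is stable under them.
\end{ex}

\begin{rem}
Two questions remain open. We have no cancellation-free rule for the $c_\mu$ in general. For finite $n$ and $0<\ell<\lambda_1+\lambda_2$, we have proved that the $\K$-module $\ov L$ is independent of the crystal base, but not that the graph is. Note also that the necessity in Theorem \ref{main}(1) refers to the operators $\te_m,\tf_m$ of \cite{BKK,K16}.
\end{rem}

\section{Proof of Theorem \ref{components}}\label{sec:proof}

Let $\bG$ be a disjoint union of sets $SST(\nu)$ at a negative level. For $g\ot y\in\bG\ot\bF^{\ot p}$, put
\[
d(g\ot y)=\varphi_0(y)+\langle h_0,\wt(g)\rangle .
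\]
Give this set the usual $i$-arrows for $i\neq0$, and the $0$-arrows $g\ot y\to g\ot\tf_0y$ for $d>0$. We call its connected components \emph{slices}.

The function $\max\{d,-1\}$ is determined by the weighted graph. Indeed, $d<0$ holds exactly at the vertices which have $h_0<0$ and lie on no $0$-arrow. At any other vertex, $d$ is the number of $0$-arrows that follow it.

These definitions also make sense over the purely even alphabets $\J_{N|0}=\{1,\ldots,N\}$, where $4\leq N\leq\infty$.

\begin{lem}\label{slice-even}
Over $\J_{N|0}$, a slice has exactly one $\gl$-component of minimal degree. Its shape and level determine the slice up to isomorphism.
\end{lem}
\pf We may assume that $\bG=SST(\nu)$, of level $-c<0$. First let $N<\infty$. We use crystals of finite-dimensional modules of type $D_N$. The crystal $\bF$ is one of them, being the union of the two spin crystals \cite[Proposition 4.2]{K16}.

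For a subset $S$ of such a crystal, put $\mathcal E_iS=\bigcup_{k\geq0}\te_i^kS\setminus\{0\}$. A \emph{Demazure crystal} is a set obtained from the lowest vertex of a component by a finite sequence of operations $\mathcal E_i$. We need two results, which we state for lowest weights and for the convention \eqref{rule}.
\begin{itemize}
\item[(D1)] A Demazure crystal is the crystal of $U_q^-v_\xi$ for an extremal weight vector $v_\xi$ of an irreducible module, and it depends only on $\xi$ \cite{Kas}.
\item[(D2)] Let $u$ be the lowest vertex of a connected crystal $\bB$, and let $\bB'$ be another such crystal. Then $u\ot\bB'$ is a disjoint union of Demazure crystals in components of $\bB\ot\bB'$ \cite[Proposition 12]{LLM}, \cite[Theorem 2.11]{Jo}.
\end{itemize}

The weight $-c\Lambda_0+\sum_a\nu_{N+1-a}\delta_a$ is antidominant. Let $\bB$ be the connected crystal with a lowest vertex $u$ of this weight. Its vertices of maximal degree form a copy of $\bG$. On them $\varphi_0=0$ and $\varepsilon_0=-\langle h_0,\wt\rangle$. By \eqref{rule}, the graph defined above on $\bG\ot\bF^{\ot p}$ is a full subgraph of $\bB\ot\bF^{\ot p}$.

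The lowest vertex of each $\gl$-component of $\bG\ot\bF^{\ot p}$ has first factor $u$. So $\bG\ot\bF^{\ot p}$ is obtained from $u\ot\bF^{\ot p}$ by operations $\mathcal E_i$ with $i\neq0$. By (D2), its nonempty intersections with the components of $\bB\ot\bF^{\ot p}$ are Demazure crystals. These are connected, so they are the slices.

Consider the slice corresponding to $U_q^-v_\xi$. It is a union of $\gl$-components and has highest weight $\xi$, so $\xi$ is $\gl_N$-dominant. The part of $U_q^-v_\xi$ of minimal degree is generated from $v_\xi$ by the $f_i$, $i\neq0$. It is therefore the irreducible $U_q(\gl_N)$-module of highest weight $\xi$. Together with (D1), this proves the lemma for finite $N$.

Now let $N=\infty$. Any finite set of vertices of a slice lies in one slice over a finite alphabet. This gives the first assertion. Suppose that two slices have the same lowest shape and level. For all large finite $N$, the slices over $\J_{N|0}$ through their highest vertices are isomorphic. These isomorphisms are unique, hence compatible, and we take their union. \qed

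\begin{lem}\label{slice-super}
Lemma \ref{slice-even} also holds over $\J_{m|\infty}$.
\end{lem}
\pf Again let $\bG=SST(\nu)$. We encode a vertex $z$ by the pair $(P(z),\tau)$, where $\tau$ consists of $Q(z)$ and the heights of the $p$ columns. The labels $\tau$ index the $\gl$-components. Each $\gl$-component contains a word with distinct letters, and for such words the parities play no role. So the set of labels is the same for $\J_{m|\infty}$ and $\J_{\infty|0}$.

For a word over either alphabet, let ${\rm st}$ keep the letters $1,2$ and renumber the other letters $3,4,\ldots$ in increasing order. Equal even letters are numbered from left to right, and equal odd letters from right to left. This sends vertices to vertices over $\J_{\infty|0}$, and it is injective on vertices of a given weight. Insertion commutes with standardization, so ${\rm st}(T,\tau)=({\rm st}\,T,\tau)$. The function $d$ and the $0$-arrows involve only the letters $1,2$. Hence ${\rm st}$ preserves $d$ and commutes with $\tf_0$.

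Thus a $0$-arrow between labels $\tau$ and $\tau'$ over $\J_{m|\infty}$ gives one over $\J_{\infty|0}$. Conversely, given such an arrow over $\J_{\infty|0}$, apply ${\rm st}$ and rename $3,4,\ldots$ as $m+1,m+2,\ldots$. This gives an arrow between the same labels over $\J_{m|\infty}$. So the slices partition the labels in the same way for both alphabets, and the first assertion follows.

Suppose that two slices have the same lowest shape and level. Over $\J_{\infty|0}$ there is an isomorphism between them. It has the form $\Phi(T,\tau)=(T,\beta(\tau))$ for a shape-preserving bijection $\beta$ of labels. Define $\Phi$ over $\J_{m|\infty}$ by the same formula. It preserves weights, and it commutes with ${\rm st}$ and with the $\tf_i$, $i\neq0$. Moreover,
\[
{\rm st}\,\Phi\tf_0z=\Phi\tf_0\,{\rm st}\,z=\tf_0\Phi\,{\rm st}\,z={\rm st}\,\tf_0\Phi z .
\]
Injectivity of ${\rm st}$ in each weight gives $\Phi\tf_0z=\tf_0\Phi z$. \qed

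\medskip
We return to the alphabet $\J_{m|\infty}$. For a slice $\bD$, let
\[
\widehat\bD=\bigsqcup_{j\geq0}SST((j,j))\ot\bD,
\]
with the first factor at level $0$. For $R\ot z\in\widehat\bD$, let $\tf_0(R\ot z)$ be $R\ot\tf_0z$, $0$ or $R^+\ot z$ according as $d(z)+\langle h_0,\wt(R)\rangle$ is positive, zero or negative. Since $\langle h_0,\wt(R)\rangle\leq0$, this involves only $\max\{d(z),-1\}$. So $\widehat\bD$ depends only on the isomorphism class of $\bD$.

Let $C$ be a connected component of $(\bR(\nu,\ell')\ot\bG)\ot\bF^{\ot p}$, with $\bG$ as in Theorem \ref{components}. Replace $\nu$ by the smallest shape $\nu+(j,j)$ occurring in the first factor of $C$. Then $C$ meets
\[
\bX=(SST(\nu)\ot\bG)\ot\bF^{\ot p},
\]
where $SST(\nu)$ has level $\ell'<0$. The set $\bX$ is a disjoint union of slices.

The shape $\nu+(j,j)$ occurs exactly once in $SST((j,j))\ot SST(\nu)$. So each $T\in SST(\nu+(j,j))$ equals $P(R\ot T_0)$ for a unique pair $R\ot T_0$ in this product. By \eqref{plus}, we have
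\[
P(R^+\ot T_0)=P(R\ot T_0)^+
\]
for all pairs. Hence $R\ot T_0$ arises from some $T$ if and only if $R^+\ot T_0$ does, and the latter then arises from $T^+$. Comparing with \eqref{newrule}, we see that
\[
T\ot g\ot y\longmapsto R\ot(T_0\ot g\ot y)
\]
identifies $(\bR(\nu,\ell')\ot\bG)\ot\bF^{\ot p}$ with a union of connected components of $\bigsqcup_\bD\widehat\bD$, where $\bD$ runs over the slices of $\bX$.

Since $C$ meets $\bX$, it is identified with the component of $\widehat\bD$ containing $\emptyset\ot\bD$, for some $\bD$. Its part of minimal degree is that of $\bD$. By Lemma \ref{slice-super}, this part is a single $\gl$-component, and its shape $\mu$ and level $\ell$ determine $\bD$, and hence $C$, up to isomorphism. The crystal $\bC(\mu,\ell)$ is itself such a component, with $\bG=SST(\emptyset)$ at level $0$, and it has the same invariants. Therefore $C\cong\bC(\mu,\ell)$. \qed

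\end{document}
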